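\documentclass[leqno,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\theoremstyle{definition}
\newtheorem*{exmps}{Examples}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Or}{\operatorname{O}}
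\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\begin{center}
{\huge\bfseries The dimension of the spaces of\\[0.5ex] Hermitian cusp forms of degree two\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent\textbf{Abstract.}
We determine the spaces of scalar and vector-valued Hermitian cusp forms of degree $2$ and weight $k\geq 4$ over every imaginary-quadratic number field $\K$, as modules over the Hecke operators and the Atkin-Lehner involutions. Up to explicit spaces of lifts they agree with spaces of algebraic modular forms on the compact group $\SO(6)$. This establishes a correspondence conjectured by Ibukiyama and Williams. It leads to a dimension formula for all $\K$, which involves the dominant weights of $E_7$ and Hilbert modular forms. If the discriminant is coprime to $30$, we evaluate it by means of class numbers and zeta values.

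\section{Introduction}

Hermitian modular forms go back to H.~Braun \cite{Br}. In degree $2$ the underlying groups are well understood. Krieg, Raum and Wernz \cite{KRW} showed that the maximal discrete extension $\Delta^*_{2,\K}$ of $\Gamma_2(\oh_\K)=\SU(2,2;\oh_\K)$ arises by adjoining Atkin-Lehner involutions $W_p$, $p\mid d_\K$, and they identified both groups with integral orthogonal groups of signature $(2,4)$. Far less is known about the modular forms. Their dimensions in all scalar weights have been found for the five discriminants $d_\K=-3,-4,-7,-8,-11$, one field at a time (cf.~\cite{DK}, \cite{Wi} and \cite{IW}, Theorem 3). In this paper we treat all fields.

The model is Eichler's comparison of elliptic cusp forms with harmonic polynomials on definite quaternion algebras. Its analogue for paramodular forms was conjectured by Ibukiyama and proved in \cite{vH} and \cite{RW}. Recently Ibukiyama and Williams \cite{IW} proposed a Hermitian analogue on the basis of computations for small discriminants. They conjectured that the cuspidal Hermitian eigenforms which are not Miyawaki lifts correspond bijectively to the algebraic eigenforms on a compact $\SO(6)$ which are not Yoshida lifts, in such a way that the zeta functions of degree $6$ agree. We prove this correspondence, determine the two exceptional spaces and extend it to vector-valued forms.

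We introduce the objects of the main theorem. A \emph{weight} is a triple of integers $\kappa=(k,i,j)$ with $k\geq4$, $i\geq j\geq0$ and $i\equiv j \bmod 2$. Let $S_\kappa$ be the space of cusp forms for $\Gamma_2(\oh_\K)$ with the factor of automorphy
\[
 \det(CZ+D)^k\,\Sym^i(CZ+D)\otimes\Sym^j(\overline{C}Z^{tr}+\overline{D}).
\]
We write $k$ for $(k,0,0)$ and put
\begin{gather*}\tag{1}\label{abc}
 a=k-2+\tfrac{i+j}{2},\qquad b=1+\tfrac{i+j}{2},\qquad c=\tfrac{i-j}{2}.
\end{gather*}
Let $R_\kappa$ be the representation of $\SO(6)$ of highest weight $(a-2,b-1,c)$. Thus $R_k$ consists of the harmonic polynomials of degree $k-4$. Embed $\oh_\K$ with its norm form into the lattice $E_8$ and let $L$ be the orthogonal complement. Denote by $\Mcal_\kappa$ the space of algebraic modular forms with values in $R_\kappa$ for the adelic discriminant kernel of $\SO(L)$. A commutative Hecke algebra $\Hcal$, defined in Section \ref{Prel}, acts on $S_\kappa$ and on $\Mcal_\kappa$. Its eigenvalues determine the zeta function of degree $6$ and the signs of all $W_p$.

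A \emph{discriminant} will be $1$ or the discriminant of a quadratic field. For a discriminant $d<0$ let $X_w(d)$ be the vector space with basis the unramified Hecke characters $\xi$ of $\Q(\sqrt d)$ with $\xi_\infty(z)=(z/\overline z)^w$. Its dimension $h_w(d)$ is the class number $h(d)$ if $u^{2w}=1$ for all units $u$, and $0$ otherwise. For a discriminant $e>1$ let $S_{k_1,k_2}(e)$ be the space of Hilbert cusp forms of weight $(k_1,k_2)$ for $\SL_2$ over the integers of $\Q(\sqrt e)$. Put $S_{k_1,k_2}(1)=S_{k_1}(\SL_2(\Z))\otimes S_{k_2}(\SL_2(\Z))$. Summing over the factorizations $d_\K=de$ into discriminants $d<0<e$, we define
\[
 \Acal_\kappa=\bigoplus_{d_\K=de}X_c(d)\otimes S_{k+i+j,\,k-2}(e),\qquad
 \Bcal_\kappa=\bigoplus_{d_\K=de}X_b(d)\otimes S_{k+i-1,\,k+j-1}(e).
\]
If $g$ is an eigenform, $\Hcal$ acts on $\xi\otimes g$ through the sum of the parameters of $\xi$ and $g$, so that the zeta function is $L(s,\xi)L(s,g,\mathrm{Asai})$. Finally let $\Ccal_\kappa=0$ for $k>4$, let $\Ccal_4$ be the line of constants in $\Mcal_4$, and otherwise let
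\[
 \Ccal_{(4,i,j)}=X_c(d_\K)\otimes S_{i+j+4}(\SL_2(\Z)),
\]
where $\xi\otimes g$ has the zeta function $L(s,\xi)L(s+\frac12,g)L(s-\frac12,g)$.

\begin{theorem}\label{Main}
Let $\K$ be an imaginary-quadratic number field and $\kappa$ a weight.
\begin{enumerate}
\item[a)] There is an $\Hcal$-module $\Gcal_\kappa$ such that
\[
 S_\kappa\cong\Gcal_\kappa\oplus\Acal_\kappa,\qquad
 \Mcal_\kappa\cong\Gcal_\kappa\oplus\Bcal_\kappa\oplus\Ccal_\kappa .
\]
No system of eigenvalues occurs in two of the modules $\Gcal_\kappa,\Acal_\kappa,\Bcal_\kappa,\Ccal_\kappa$.
\item[b)] For all $k\geq4$ one has
\[
 \dim S_k=m_k-\delta_{k,4}+\sum_{d_\K=de}\bigl(h(d)\dim S_{k,k-2}(e)-h_1(d)\dim S_{k-1,k-1}(e)\bigr),
\]
where
\[
 \sum_{k\geq4}m_kt^{k-4}=\sum_\lambda\frac{(1-t^2)(1+t^{\nu(\lambda)})}{(1-t^{d_1(\lambda)})\cdots(1-t^{d_6(\lambda)})}.
\]
Here $\lambda$ runs through the dominant weights of $E_7$ with $2(\lambda,\lambda)=|d_\K|$. The stabilizer $W_\lambda$ of $\lambda$ in the Weyl group acts on $\lambda^\perp$ as a reflection group, $d_1(\lambda),\ldots,d_6(\lambda)$ are its degrees and $\nu(\lambda)$ is the number of its reflections.
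\end{enumerate}
\end{theorem}

The dimensions of the spaces of Hilbert cusp forms are classical (cf.~\cite{Sh}). The dimension of $\Mcal_\kappa$ for vector-valued weights is given in \eqref{E7} and in Theorem \ref{Closed}. The case of $\Delta^*_{2,\K}$ is Corollary \ref{Ext}.

For $i=j=0$ part a) is the conjectured correspondence, with $\Acal_k$ and $\Bcal_k$ as the spaces of Miyawaki and of Yoshida type. The zeta functions attached to the Miyawaki lifts of \cite{AK} in \cite{IW} are those with $e=1$ and $\xi=1$. In general the entire class group and the real quadratic subfields of the genus field contribute. We characterize the lifts by their eigenvalues and do not study the integrals in \cite{AK}. The weights $k\leq3$ lie outside the discrete series and are not covered.

The proof is based on the multiplicity formula of Arthur \cite{Ar} and on its version for definite groups due to Ta\"ibi \cite{Ta}. The last assumptions behind these theorems were removed in the preprints \cite{AGI} and \cite{HD}. The idea of combining the multiplicity formula with invariants of Weyl groups is taken from Chenevier and Renard \cite{CR}, who deal with groups that are unramified at all primes. Our groups are ramified at the divisors of $d_\K$, and Lemma \ref{Local} handles these primes uniformly, including $p=2$. Part a) is proved in Section \ref{Cons} and part b) in Section \ref{Lat}.

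\section{Preliminaries}\label{Prel}

For a discriminant $d$ let $\chi_d$ be the Kronecker character and $\oh_d$ the maximal order of $\Q(\sqrt d)$. For $d=1$ this means $\oh_1=\Z\times\Z$ and $\sqrt1=(1,-1)$. Given $m\in\{0,1,2\}$ consider the even lattice
\[
 \Lambda=\Lambda_{m,d}=\Z^{2m}\oplus\oh_d,\qquad q(x,y,z)=x_1y_1+\ldots+x_my_m-z\overline z .
\]
The group $G=G_{m,d}=\SO(\Lambda\otimes\Q)$ is quasi-split. Its standard Borel subgroup $B$ contains the torus $T=\GL_1^m\times\{z;\,z\overline z=1\}$. Let $U_p$ be the kernel of the action of $\SO(\Lambda_p)$ on the discriminant group $\Lambda_p^\sharp/\Lambda_p$, and put $U=\prod_pU_p$.

Let $p\mid d$. The discriminant group has order $p$, if $p$ is odd. If $p=2$, it is $(\Z/2)^2$ with the form $-(x^2+y^2)/4$, or $\Z/2\times\Z/4$ with the form $-x^2/4+uy^2/8$, $u$ odd. In each case it is anisotropic and has exactly two automorphisms. In particular $\Lambda$ is a maximal even lattice. If $\varpi$ is a prime element of $\oh_d\otimes\Z_p$, the element $t_p=\varpi/\overline\varpi$ of $T(\Q_p)$ is not congruent to $1$ modulo $\sqrt d$, whereas $u/\overline u$ is for every unit $u$. Hence
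\begin{gather*}\tag{2}\label{index}
 \SO(\Lambda_p)=U_p\cup t_pU_p\quad\text{maps onto}\quad\Or(\Lambda_p^\sharp/\Lambda_p).
\end{gather*}
For every $p$ the group $T_p^0=T(\Q_p)\cap U_p=(\Z_p^*)^m\times\{u/\overline u\}$ is the parahoric subgroup of $T(\Q_p)$.

The root subgroups of $G$ consist of Eichler transformations, and the integral ones belong to $U_p$. Opposite root subgroups generate images of $\SL_2(\Q_p)$ or of $\SL_2(\oh_d\otimes\Q_p)$. The latter group acts on $\Lambda_{1,d}\otimes\Q_p$, viewed as the space of Hermitian $2\times2$ matrices, by $H\mapsto gH\overline g^{tr}$. The integral points of these groups $\SL_2$ are mapped into $U_p$. Together with $T_p^0$ they generate a special maximal parahoric subgroup. It contains $B(\Q_p)\cap U_p$ and therefore equals $U_p$ by the Iwasawa decomposition.

By \cite{HR} the Hecke algebra of $(G(\Q_p),U_p)$ is commutative. The irreducible representations with $U_p$-fixed vectors, which we call \emph{spherical}, are the spherical constituents $\pi(\mu)$ of the principal series $I(\mu)$, where $\mu=(\mu_1,\ldots,\mu_m,\eta)$ is a character of $T(\Q_p)/T_p^0$. Let $\Hcal_p$ be the subalgebra of elements invariant under conjugation by $\Or(\Lambda_p)$, and $\Hcal=\bigotimes_p\Hcal_p$.

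The Langlands parameter of $\mu$ gives the orthogonal representation
\begin{gather*}\tag{3}\label{param}
 \varphi=\mu_1\oplus\mu_1^{-1}\oplus\ldots\oplus\mu_m\oplus\mu_m^{-1}\oplus\varphi_\eta
\end{gather*}
of the Weil group, where $\varphi_\eta$ is induced from $z\mapsto\eta(z/\overline z)$. If $p\nmid d$, it is unramified. If $p\mid d$, then
\begin{gather*}\tag{4}\label{sign}
 \varphi_\eta=\omega\oplus\omega\chi_d,\qquad \omega\text{ unramified},\quad\omega(p)=\eta(t_p)=\pm1,
\end{gather*}
and $t_p$ acts on the spherical vector by $\omega(p)$. We call a Langlands parameter \emph{spherical}, if it is trivial on $\SL_2(\C)$ and a sum of characters of which at most one is ramified. The representations \eqref{param} are exactly the spherical orthogonal parameters of dimension $2m+2$ and determinant $\chi_d$. Indeed, the ramified summand has to be self-dual, and an orthogonal matrix of odd size has its determinant as an eigenvalue. These parameters correspond bijectively to the characters of $\Hcal_p$.

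We fix the Whittaker datum $\mathfrak w$ of $G$ which is obtained from the standard character of $\A/\Q$ and the linear forms $t$ and $\tr(z/\sqrt d)$ on the simple root subgroups with coordinates $t\in\Q$ and $z\in\Q(\sqrt d)$. At every prime the resulting characters have the conductors $\Z_p$ and $\oh_d\otimes\Z_p$.

Given a discrete series representation $\pi_\infty$ of $G(\R)$ we consider the $\Hcal$-module
\[
 \Fcal(G,\pi_\infty)=\operatorname{Hom}_{G(\R)}\bigl(\pi_\infty,L^2(G(\Q)\backslash G(\A))^U\bigr).
\]

\begin{lemma}\label{Adelic}
There are holomorphic discrete series representations $\pi_\kappa$ and, for integers $a>w\geq0$, $\pi_{a,w}$ with the infinitesimal characters $(a,b,\pm c)$ and $(a,\pm w)$ such that
\[
 S_\kappa\cong\Fcal(G_{2,d_\K},\pi_\kappa),\qquad S_{a+w+1,\,a-w+1}(e)\cong\Fcal(G_{1,e},\pi_{a,w})\quad(e>0).
\]
The involution $W_p$ corresponds to $t_p$.
\end{lemma}

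\begin{proof}
The generators of $U_p$ show that its spinor norms are the square classes of units. Strong approximation for the spin group yields $G(\A)=G(\Q)G(\R)^0U$, hence
\[
 G(\Q)\backslash G(\A)/U=\Gamma\backslash G(\R)^0,\qquad \Gamma=G(\Q)\cap G(\R)^0U .
\]
In the first case $\Gamma=\Gamma_2(\oh_\K)/\{\pm I\}$ by \cite{KRW}, Theorem 3. By the same theorem $W_p$ preserves $\Lambda$. Its spinor norm is $p$, and that of $t_p$ has odd valuation, so \eqref{index} gives the last claim. In the second case the elements of $\Gamma$ have spinor norm $1$ and lift to $\SL_2(\oh_e\otimes\Q)$. The preimage of $U_p$ is compact and contains the maximal compact group $\SL_2(\oh_e\otimes\Z_p)$. Thus $\Gamma=\SL_2(\oh_e)/\{\pm I\}$.

Now cusp forms correspond to lowest weight vectors as usual, and we induce from $G(\R)^0$ to $G(\R)$. The Harish-Chandra parameter of $\SU(2,2)$ attached to $\kappa$ takes the values $i+1$, $k-3$, $j+1$ on the simple coroots. These are the numbers $b+c$, $a-b$, $b-c$. In the Hilbert case the values are $a\pm w$.
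\end{proof}

Next let $N$ be the lattice $\oh_\K$ with the form $z\overline z$. It embeds into $E_8$ (cf.~\cite{Ni}), and every embedding is primitive, because $N$ is maximal. Let $L=N^\perp$ and $G'=\SO(L\otimes\Q)$. The lattice $\Lambda=\Lambda_{2,d_\K}$ is the complement of $N$ in the even unimodular lattice of signature $(4,4)$, which is isometric to $E_8$ over each $\Z_p$. Witt's theorem and the uniqueness of maximal lattices give $L_p\cong\Lambda_p$. We use these isometries to identify $G'(\Q_p)$ with $G(\Q_p)$, and we define
\[
 \Mcal_\kappa=\Fcal(G',R_\kappa).
\]

\subsection{The multiplicity formula}

We state the results that will be used, for $r\in\{2,3\}$ and the groups $G_{r-1,d}$ and $G'$. A \emph{parameter} of dimension $2r$ and discriminant $d$ is a formal sum $\psi=\boxplus_l\,\tau_l[n_l]$ of distinct terms. Here $\tau_l$ is a self-dual cuspidal representation of $\GL_{N_l}(\A)$, which is orthogonal for odd $n_l$ and symplectic for even $n_l$. One requires $\sum N_ln_l=2r$ and that the determinant of $\psi$ is $\chi_d$. We use the same notion in dimension $2$. The eigenvalues of the infinitesimal character are the \emph{weights} of $\psi$. We call $\psi$ \emph{generic}, if all $n_l=1$.

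A \emph{splitting of type $w$} is a decomposition $\psi=\rho\boxplus\sigma$, where $\rho$ has dimension $2$ and the weights $\pm w$. Such a $\rho$ is generic. The non-trivial elements of Arthur's group $\Scal_\psi$ are the classes $s_\rho$ of the maps acting by $-1$ on $\rho$ and by $1$ on $\sigma$. Arthur's character $\varepsilon_\psi$ of $\Scal_\psi$ is trivial for generic $\psi$. For $\psi=\tau[2]\boxplus\rho$ one has $\varepsilon_\psi(s_\rho)=\varepsilon(\frac12,\tau\times\rho)$.

At each place $v$ there is a packet $\Pi(\psi_v)$ of representations, taken up to conjugation by the full orthogonal group. Its members $\pi_v$ carry characters $\langle\cdot,\pi_v\rangle$ of $\Scal_\psi$. They are normalized by $\mathfrak w$, where $G'$ is regarded as the pure inner form given by $L\otimes\Q$. Put $n(\psi)=2$, if $0$ is a weight and all $N_ln_l$ are even, and $n(\psi)=1$ otherwise. Then \cite{Ar}, Theorem 1.5.2, and \cite{Ta}, Theorem 4.0.1, yield the isomorphism of $\Hcal$-modules
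\begin{gather*}\tag{5}\label{AMF}
 \Fcal(G,\pi_\infty)\cong\bigoplus_{\psi:\ \pi_\infty\in\Pi(\psi_\infty)}\ \ \bigoplus_{\substack{\pi_p\in\Pi(\psi_p)\\ \prod_v\langle\cdot,\pi_v\rangle=\varepsilon_\psi}}\Bigl(\bigotimes_p\pi_p^{U_p}\Bigr)^{\oplus n(\psi)} .
\end{gather*}
To be precise, these theorems count $\pi_\infty$ together with its outer conjugate, and they have the factor $2$ whenever all $N_ln_l$ are even. If $0$ is a weight, $\pi_\infty$ equals its conjugate. Otherwise all $N_ln_l$ are even and the two representations are distinct. Their modules are isomorphic by means of a rational isometry of determinant $-1$ and local integral ones. This gives \eqref{AMF}.

At a prime $p$ the parameter $\psi_p$ has an associated Langlands parameter $\varphi_{\psi_p}$. If $\psi_p$ is bounded on the Weil group, the following holds.
\begin{itemize}
\item[(P1)] $\Pi(\psi_p)$ is multiplicity free (M\oe glin, cf.~\cite{Xu}). It contains the $L$-packet of $\varphi_{\psi_p}$, compatibly with the characters (\cite{Ar}, Proposition 7.4.1).
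\item[(P2)] The Langlands parameter of any member of $\Pi(\psi_p)$ has the same infinitesimal parameter as $\varphi_{\psi_p}$. If it is trivial on $\SL_2(\C)$, so is $\varphi_{\psi_p}$ (\cite{Mo}, Sections 4 and 6, and \cite{Xu}).
\end{itemize}
In general $\Pi(\psi_p)$ and its characters are defined by parabolic induction from the bounded case.

Our real packets are those of Adams and Johnson (\cite{AMR} and \cite{Ta}, Section 3). Decompose the real quadratic space into $r$ orthogonal definite planes. Up to conjugation a discrete series representation is given by distributing the pairs of weights $\pm w$ among the planes. Let $\delta(w)$ be the sign of $q$ on the plane carrying $\pm w$. The roots joining two weights are compact if and only if their signs agree. Let $\delta_0$ belong to the $\mathfrak w$-generic discrete series of the quasi-split group.
\begin{itemize}
\item[(R1)] The discrete series $\pi_\infty$ lies in $\Pi(\psi_\infty)$ if and only if $\delta$ is constant on the weights of each irreducible summand of $\psi_\infty$, i.e.\ if the attached Levi subgroup is compact.
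\item[(R2)] In this case $\langle s_\rho,\pi_\infty\rangle=\delta(w)\delta_0(w)$ for a splitting of type $w$.
\end{itemize}

\section{Consequences for cusp forms}\label{Cons}

First we show that the primes, ramified or not, contribute no signs to \eqref{AMF}.

\begin{lemma}\label{Local}
The packet $\Pi(\psi_p)$ has a member with non-zero $U_p$-fixed vectors if and only if $\varphi_{\psi_p}$ is spherical. In this case the member is unique and its character is trivial. Its fixed vectors form a line, on which $\Hcal_p$ acts through $\varphi_{\psi_p}$.
\end{lemma}

\begin{proof}
We claim that $\pi(\mu)$ is the member with trivial character in the $L$-packet of the parameter $\varphi$ in \eqref{param}.

Take $|\mu|$ dominant. For a positive root $\alpha$ let $z_\alpha$ be the value of $\mu\circ\alpha^\vee$ at a prime element of the field of $\alpha$, and $q_\alpha$ the order of its residue field. Since $U_p$ contains the integral points of each group $\SL_2$ above, the intertwining operator for $\alpha$ multiplies the spherical vector by
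\[
 (1-q_\alpha^{-1}z_\alpha)/(1-z_\alpha),
\]
which is non-zero for $|z_\alpha|<1$. So $\pi(\mu)$ is the Langlands quotient attached to the spherical constituent of an essentially unitary principal series of a Levi subgroup. This reduces the claim to unitary $\mu$.

Then $I(\mu)$ is semisimple and its constituents form the $L$-packet of $\varphi$ (\cite{Ar}, Proposition 2.4.3). Exactly one of them is $\mathfrak w$-generic, and this is the one with trivial character (\cite{Ar}, Proposition 8.3.2). The case $m=0$ is trivial. If $p\nmid d$, the spherical constituent is generic by \cite{CS}. Let $p\mid d$. For $m=1$ the Jacquet integral of the spherical vector is the one for $\SL_2(\oh_d\otimes\Q_p)$ and a character of conductor $\oh_d\otimes\Z_p$. It equals $1-p^{-1}z_\alpha\neq0$, so $\pi(\mu)$ is generic.

Let $m=2$, and let $\omega'\neq\omega$ be the other unramified character with square $1$. By \eqref{param} and \eqref{sign} the component group of $\varphi$ modulo the center is trivial, unless $\omega'$ is one of the $\mu_l$, say $\omega'=\mu_2$. In that case it has order $2$, and it is the image of the component group of $\mu_2\oplus\mu_2^{-1}\oplus\varphi_\eta$. Now $\pi(\mu)$ occurs in the representation induced from $\mu_1\otimes\pi(\mu_2,\eta)$. By \cite{Ar}, Proposition 2.4.3, its character restricts to that of $\pi(\mu_2,\eta)$, which is trivial. The claim follows.

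Let $\psi_p$ be bounded. If $\pi(\mu)\in\Pi(\psi_p)$, then (P2) yields $\varphi_{\psi_p}=\varphi$. The converse and the remaining assertions follow from the claim and (P1). Parabolic induction preserves the characters and, by the Iwasawa decomposition, the dimension of the space of fixed vectors. This settles the general case.
\end{proof}

We call $\psi$ \emph{spherical}, if all $\varphi_{\psi_p}$ are. Then $\psi$ defines a one-dimensional $\Hcal$-module $\C_\psi$. By the theorem of Jacquet and Shalika, almost all $\varphi_{\psi_p}$ already determine $\psi$. Now \eqref{AMF} becomes
\begin{gather*}\tag{6}\label{AMF2}
 \Fcal(G,\pi_\infty)\cong\bigoplus_\psi\C_\psi^{\,n(\psi)},\qquad
 \psi\text{ spherical},\quad\pi_\infty\in\Pi(\psi_\infty),\quad\langle\cdot,\pi_\infty\rangle=\varepsilon_\psi .
\end{gather*}
The next lemma lists the constituents of the lifts.

\begin{lemma}\label{Small}
a) The spherical parameters $\rho$ of dimension $2$, discriminant $d<0$ and weights $\pm w$ are the automorphic inductions of the characters $\xi$ in $X_w(d)$. Each $\rho$ arises from $n(\rho)$ characters.\\[0.5ex]
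b) For $e>0$ and $a>w\geq0$ one has
\[
 S_{a+w+1,\,a-w+1}(e)\cong\bigoplus_\sigma\C_\sigma^{\,n(\sigma)},
\]
where $\sigma$ runs through the generic spherical parameters of dimension $4$, discriminant $e$ and weights $\pm a,\pm w$ which have no splitting.
\end{lemma}

\begin{proof}
a) Every $\rho$ is induced from a character $\xi(z)=\eta(z/\overline z)$, which is unique up to inversion. By \eqref{param} for $m=0$ it is spherical if and only if $\xi$ is unramified. Conversely the characters in $X_w(d)$ are trivial on $\A^*=\Q^*\R^*\widehat\Z^*$, so they have this form. If $w>0$, just one of $\xi^{\pm1}$ lies in $X_w(d)$. If $w=0$, both do, and they are distinct if and only if $\rho$ is cuspidal.

b) We apply Lemma \ref{Adelic} and \eqref{AMF2}. The signature is $(2,2)$, hence $\delta(a)\neq\delta(w)$, and $\pi_{a,w}\in\Pi(\sigma_\infty)$ means that $\sigma$ is generic by (R1). On the identity component $\pi_{a,w}$ is the sum of a representation holomorphic in both variables and one antiholomorphic in both variables. So it is generic only for linear forms $\tr(\beta z)$ with $\beta$ of positive norm. Since $1/\sqrt e$ has negative norm, we get $\delta=-\delta_0$. By (R2) the condition $\langle\cdot,\pi_{a,w}\rangle=1$ holds if and only if there is no splitting.
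\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} a)]
We apply \eqref{AMF2} to $(G_{2,d_\K},\pi_\kappa)$ and to $(G',R_\kappa)$. In both cases $\psi$ runs through spherical parameters of discriminant $d_\K$ with the weights $\pm a,\pm b,\pm c$. All simple roots of a generic discrete series are non-compact. As the signature is $(2,4)$, this forces $\delta_0=(-,+,-)$ on $(a,b,c)$. We have $\delta=(+,-,-)$ for $\pi_\kappa$ and $\delta=(+,+,+)$ for $R_\kappa$. Thus (R2) gives
\begin{gather*}\tag{7}\label{signs}
\begin{array}{c|ccc}
 \text{type of the splitting}&a&b&c\\ \hline
 \langle s_\rho,\pi_\kappa\rangle&-1&-1&+1\\
 \langle s_\rho,R_\kappa\rangle&-1&+1&-1
\end{array}
\end{gather*}
By (R1) the representation $R_\kappa$ lies in every packet, and $\pi_\kappa$ lies in the packet if and only if the weight $a$ belongs to a term with $n_l=1$.

\emph{Case 1: The weight $a$ belongs to a term with $n_l=1$.} If there is no splitting of type $b$ or $c$, the two characters in \eqref{signs} agree on $\Scal_\psi$. Then $\C_\psi$ has the same multiplicity in $S_\kappa$ and in $\Mcal_\kappa$. These contributions make up $\Gcal_\kappa$.

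Let $\psi=\rho\boxplus\sigma$ be a splitting of type $b$ or $c$. A term with $n_l>1$ has dimension at least $3$. It would lie in $\sigma$ and avoid the weights $\pm a$, which is impossible. Hence $\psi$ is generic and $\varepsilon_\psi=1$. If $\sigma$ has a splitting, all three types occur, and by \eqref{signs} $\psi$ contributes to neither space. Otherwise the given splitting is the only one. Then $\psi$ contributes to $S_\kappa$ alone if the type is $c$, and to $\Mcal_\kappa$ alone if the type is $b$.

Let $d$ and $e$ be the discriminants of $\rho$ and $\sigma$. By definition $\psi$ is spherical if and only if $\rho$ and $\sigma$ are spherical and nowhere both ramified. The last condition says that $d$ and $e$ are coprime, i.e.\ $d_\K=de$. An orthogonal representation of the real Weil group with the weights $\pm w\neq0$ has non-trivial determinant. We apply this to $\rho$ or, if $\rho$ has the weight $0$, to both summands of $\sigma_\infty$, and obtain $d<0<e$. At most one of $\rho,\sigma$ has the weight $0$, and every term of odd dimension has the weight $0$. Therefore $n(\psi)=n(\rho)n(\sigma)$. Conversely any $\rho,\sigma$ as in Lemma \ref{Small} with these discriminants and weights add up to a parameter. In view of
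\[
 (a+b+1,\,a-b+1)=(k+i+j,\,k-2),\qquad (a+c+1,\,a-c+1)=(k+i-1,\,k+j-1),
\]
the type $c$ contributes exactly $\Acal_\kappa$ and the type $b$ exactly $\Bcal_\kappa$.

\emph{Case 2: The weight $a$ belongs to a term with $n_l>1$.} Such $\psi$ do not contribute to $S_\kappa$. As $a-1$ is a weight, we have $a=b+1$, i.e.\ $k=4$. Since $a\geq2$, the possibilities are
\[
 \rho[3],\qquad\chi[5]\boxplus\chi',\qquad\tau[2]\boxplus\rho,
\]
with characters $\chi,\chi'$ and with $\rho,\tau$ of dimension $2$. In a spherical parameter every $\tau_l$ with $n_l>1$ is unramified at all primes. This excludes $\rho[3]$, whose determinant $\chi_{d_\K}$ is ramified. In the second case we get $\psi=1[5]\boxplus\chi_{d_\K}$ and $\kappa=(4,0,0)$. This parameter has $n(\psi)=1$ and yields the constants.

In the third case $\tau$ belongs to an eigenform in $S_{2a}(\SL_2(\Z))$, where $2a=i+j+4$, and $\rho$ comes from $X_c(d_\K)$. Since $\tau_p$ is unramified with trivial central character, the root number of $\tau\times\rho$ at $p$ is $(\det\rho_p)(-1)$. The product over all $p$ is $-1$. At infinity $\tau\times\rho$ is induced from the two characters $(z/|z|)^{2a-1\pm2c}$ and has the root number $(\sqrt{-1})^{4a}=1$. Thus
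\[
 \varepsilon_\psi(s_\rho)=-1=\langle s_\rho,R_\kappa\rangle,
\]
and $\psi$ occurs in $\Mcal_\kappa$ with multiplicity $n(\psi)=n(\rho)$. So Case 2 contributes exactly $\Ccal_\kappa$. The four modules arise from disjoint sets of parameters, which completes the proof.
\end{proof}

We turn to the maximal discrete extension. The exponent $+$ denotes the subspace fixed by all $t_p$, $p\mid d_\K$.

\begin{corollary}\label{Ext}
a) On an eigenvector $\xi\otimes g$ in $\Acal_\kappa$, $\Bcal_\kappa$ or $\Ccal_\kappa$ (where $e=1$) the involution $t_p$ acts by $\chi_e(p)\xi(\varpi)$, if $p\mid d$, and by $\chi_d(p)$ times its eigenvalue on $g$, if $p\mid e$.\\[0.5ex]
b) The space of cusp forms of weight $\kappa$ for $\Delta^*_{2,\K}$ has the dimension
\[
 \sum_{L'}\dim R_\kappa^{\SO(L')}+\dim\Acal_\kappa^+-\dim\Bcal_\kappa^+-\dim\Ccal_\kappa^+,
\]
where $L'$ runs through the proper classes in the genus of $L$.\\[0.5ex]
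c) The eigenforms in $S_\kappa$ with prescribed Euler factors at almost all primes span a space of dimension at most $2$, and at most $1$ if $i\neq j$. Every $W_p$ acts on it by a scalar.
\end{corollary}

\begin{proof}
According to \eqref{sign} the eigenvalue of $t_p$ is the value at $p$ of the ramified summand of the parameter divided by its determinant. This gives a). Part b) follows from Theorem \ref{Main} a) by taking fixed vectors and using \eqref{index}. Part c) is contained in \eqref{AMF2}.
\end{proof}

\section{The lattice $E_8$}\label{Lat}

Let $W=\Or(E_8)$ be the Weyl group and $W^+=\SO(E_8)$. Let $\tr_\kappa$ be the real part of the character of $R_\kappa$. The outer automorphism of $\SO(6)$ takes $R_\kappa$ to its dual. So $\tr_\kappa(w)$ depends only on the characteristic polynomial $f$ of $w$, and we also write $\tr_\kappa(f)$. For scalar weights
\begin{gather*}\tag{8}\label{harm}
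 \sum_{k\geq4}\tr_k(f)\,t^{k-4}=\frac{1-t^2}{f(t)}.
\end{gather*}

\begin{lemma}\label{Burn}
One has
\[
 \dim\Mcal_\kappa=\frac1{|W^+|}\sum_{(\iota,w)}\tr_\kappa\bigl(w|_{\iota(N)^\perp}\bigr),
\]
summed over all isometric embeddings $\iota:N\to E_8$ and all $w\in W^+$ with $w\iota=\iota$.
\end{lemma}

\begin{proof}
Let $G'$ act trivially on $N$. Then $G'(\A_f)$ acts on the even unimodular lattices $E\subseteq E_8\otimes\Q$ containing $N$, and the stabilizer of $E_8$ is $U$. Such an $E$ is given by the maximal lattice $E\cap(L\otimes\Q)$ and an anti-isometry of its discriminant group with that of $N$. Locally the maximal lattices form one orbit, and by \eqref{index} so do the anti-isometries. Hence the action is transitive.

Every $E$ is properly isometric to $E_8$. Restricting an isometry to $N$ we obtain a bijection between $G'(\Q)\backslash G'(\A_f)/U$ and the $W^+$-orbits of embeddings $\iota$, which respects the stabilizers. Now $\dim\Mcal_\kappa$ is the sum of the dimensions of the invariants of these stabilizers in $R_\kappa$. The claim follows, since each dimension is the mean value of $\tr_\kappa$ on the stabilizer.
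\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} b)]
Write $\oh_\K=\Z+\Z\omega_\K$, where $\omega_\K$ has trace $\beta\in\{0,1\}$. An embedding $\iota$ is a pair of a root $\alpha$ and a vector $y\in E_8$ with $(\alpha,y)=\beta$ and $(y,y)=2\omega_\K\overline\omega_\K$. The group $W$ is transitive on the roots, and the stabilizer of $\alpha$ is the Weyl group of $\alpha^\perp=E_7$. The projection of $E_8$ along $\alpha$ is the weight lattice of $E_7$. The projection $\lambda$ of a vector $y$ satisfies $2(\lambda,\lambda)\equiv(\alpha,y)\bmod2$. Therefore $y\mapsto\lambda=y-\frac\beta2\alpha$ is a bijection onto the weights with $2(\lambda,\lambda)=|d_\K|$.

So the $W$-orbits of embeddings correspond to the dominant weights of this length, with the stabilizers $W_\lambda$. Lemma \ref{Burn} gives, for every weight $\kappa$,
\begin{gather*}\tag{9}\label{E7}
 \dim\Mcal_\kappa=\sum_\lambda\frac2{|W_\lambda|}\sum_{w\in W_\lambda,\ \det w=1}\tr_\kappa(w|_{\lambda^\perp}).
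\end{gather*}
The invariants of the reflection group $W_\lambda$ form a polynomial ring. The anti-invariants form a free module of rank one over it, generated in degree $\nu(\lambda)$. Thus Molien's formula reads
\[
 \frac1{|W_\lambda|}\sum_{w\in W_\lambda}\frac{1+\det w}{\det(1-tw|_{\lambda^\perp})}=\frac{1+t^{\nu(\lambda)}}{\prod_l(1-t^{d_l(\lambda)})}.
\]
By \eqref{harm} we get $\dim\Mcal_k=m_k$, and part a) yields the claim.
\end{proof}

\section{Class number formulas}

We finally carry out the summation in Lemma \ref{Burn} in the opposite order. Let $r(X)$ be the number of isometric embeddings of $N$ into a lattice $X$. We write $\Phi_n$ for the cyclotomic polynomials, $\chi=\chi_{d_\K}$, $B_{3,\chi}$ for the generalized Bernoulli number and $\zeta_n=\zeta_{\Q(\sqrt n)}(-1)$.

\begin{theorem}\label{Closed}
Let $d_\K\neq-3,-4,-7,-8,-15,-24$. Then for every weight $\kappa$
\[
 \dim S_\kappa=\sum\frac{r(X)}{z}\,\tr_\kappa(f)+\dim\Acal_\kappa-\dim\Bcal_\kappa-\dim\Ccal_\kappa,
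\]
where the sum runs over the eleven rows of Table \ref{Tab1}. If $d_\K$ is coprime to $30$, then $r(X)$ is given by the last column.
\end{theorem}

\begin{table}[ht]
\caption{Classes in $W$ with determinant $1$ and a fixed lattice $X$ of rank at least $4$}\label{Tab1}
\begin{center}
\begin{tabular}{llrl}
\toprule
$f$&$X$&$z$&$r(X)$ for $\gcd(d_\K,30)=1$\\
\midrule
$\Phi_1^6$&$E_8$&$348364800$&$20160\,B_{3,\chi}$\\
$\Phi_1^4\Phi_2^2$&$D_6$&$92160$&$5760\,\zeta_{|d_\K|}$\\
$\Phi_1^4\Phi_3$&$E_6$&$155520$&$12960\,\zeta_{3|d_\K|}$\\
$\Phi_1^2\Phi_2^4$&$4A_1$&$3072$&$0$\\
$\Phi_1^2\Phi_2^4$&$D_4$&$110592$&$288\,(1-\chi(2))\,h(d_\K)$\\
$\Phi_1^2\Phi_4^2$&$D_4$&$9216$&$288\,(1-\chi(2))\,h(d_\K)$\\
$\Phi_1^2\Phi_2^2\Phi_6$&$D_4$&$3456$&$288\,(1-\chi(2))\,h(d_\K)$\\
$\Phi_1^2\Phi_3^2$&$2A_2$&$1296$&$72\,(1-\chi(3))\,h(d_\K)$\\
$\Phi_1^2\Phi_5$&$A_4$&$600$&$60\,h(5d_\K)$\\
$\Phi_1^2\Phi_2^2\Phi_4$&$A_3+A_1$&$384$&$24\,h(8d_\K)$\\
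$\Phi_1^2\Phi_2^2\Phi_3$&$(A_2+2A_1)^\perp$&$576$&$12\,h(12d_\K)$\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\begin{proof}
An element $w\in W^+$ with the fixed lattice $X$ fixes $r(X)$ embeddings, and $X$ has even rank. If the rank is $2$ and $r(X)>0$, some $W_\lambda$ has rank $6$. Then $\lambda$ is a multiple of a fundamental weight. The fundamental weights have $2(\lambda,\lambda)=3,4,7,8,12,15,24$, so this happens only for the excluded discriminants.

The remaining elements form the eleven conjugacy classes of $W$ in Table \ref{Tab1} (cf.~\cite{Ca}). The class in a given row has $|W^+|/z$ elements and the characteristic polynomial $\Phi_1^2f$ on $E_8$. So Lemma \ref{Burn} and Theorem \ref{Main} a) give the first claim.

Each $X$ is the orthogonal complement of a primitive root lattice $P\subseteq E_8$. Any lattice in the genus of $X$ can be glued with $P$ to a copy of $E_8$. Parabolic subsystems of $E_8$ of the same type are conjugate, hence $X$ has class number $1$. By Siegel's theorem $r(X)$ is a product of local densities. Let $2m$ be the rank of $X$, let $\eta$ be the quadratic character of $\Q\bigl(\sqrt{(-1)^m\det X}\bigr)$, and let $d_\K$ be coprime to $30$. For $p\nmid\det X$ the density is
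\[
 \frac{(1-\eta(p)p^{-m})(1-p^{2-2m})}{1-\eta\chi(p)p^{1-m}}
\]
(cf.~\cite{Ki}, Chapter 5). For $p\mid\det X$ we have $p\leq5$, and the density depends only on $\chi(p)$. Hence
\[
 r(X)=\gamma\,|d_\K|^{m-3/2}L(m-1,\eta\chi),
\]
where $\gamma$ depends only on $X$ and on the values $\chi(p)$ for $p\mid\det X$. By the functional equation this is the last column, up to the constants.

The entry for $4A_1$ is $0$, because all inner products in this lattice are even. The other constants are found by counting. For $E_8$, $D_6$, $E_6$, $D_4$, $2A_2$, $A_4$ and $A_3+A_1$ one obtains
\begin{align*}
 r(X)&=138240,\ 3840,\ 4320,\ 0,\ 144,\ 120,\ 96&&\text{if }d_\K=-7,\\
 r(X)&=362880,\ 6720,\ 12960,\ 576,\ 0,\ 240,\ 48&&\text{if }d_\K=-11.
\end{align*}
These two characters $\chi$ differ at each of the primes $2,3,5$. For the last lattice one obtains $48,48,48,96$ if $d_\K=-7,-11,-19,-23$, which covers all pairs $(\chi(2),\chi(3))$.
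\end{proof}

For prime discriminants no real quadratic field occurs in the lifts. Put $s_k=\dim S_k(\SL_2(\Z))$.

\begin{corollary}\label{Prime}
Let $d_\K=-p$ with a prime $p>7$, and $h=h(-p)$. Then
\[
 \sum_{k\geq4}\dim S_k\;t^k=t^4\,\frac{1+t}{1-t}\,F(t)-t^4+h\sum_{k\geq4}(s_ks_{k-2}-s_{k-1}^2)\,t^k,
\]
where
\begin{align*}
 F={}&\frac{B_{3,\chi}}{17280\,\Phi_1^4}+\frac{\zeta_p}{16\,\Phi_1^2\Phi_2^2}+\frac{\zeta_{3p}}{12\,\Phi_1^2\Phi_3}
 +\frac{(1-\chi(2))h}{384}\Bigl(\frac1{\Phi_2^4}+\frac{12}{\Phi_4^2}+\frac{32}{\Phi_2^2\Phi_6}\Bigr)\\
 &+\frac{(1-\chi(3))h}{18\,\Phi_3^2}+\frac{h(-5p)}{10\,\Phi_5}+\frac{h(-8p)}{16\,\Phi_2^2\Phi_4}+\frac{h(-12p)}{48\,\Phi_2^2\Phi_3}.
\end{align*}
The Hermitian modular fourfold $\Gamma_2(\oh_\K)\backslash\mathbb{H}_2$ has the geometric genus $F(0)-1$.
\end{corollary}

\begin{proof}
Insert \eqref{harm} into Theorem \ref{Closed}. The holomorphic $4$-forms on a smooth projective model are the square-integrable invariant ones on $\mathbb{H}_2$, i.e.\ the cusp forms of weight $4$.
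\end{proof}

\begin{exmps}
a) The discriminants excluded in Theorem \ref{Closed} are covered by \eqref{E7}. For $d_\K=-3,-4,-7,-8,-15$ there is a single $\lambda$, and $W_\lambda$ has the type $E_6$, $D_6$, $A_6$, $D_5+A_1$, $A_4+A_2$, respectively. For $d_\K=-24$ there are two, with the types $A_3+A_2+A_1$ and $D_5$.\\[0.5ex]
b) For $d_\K=-3$ we have $h_1(-3)=0$ and
\[
 \sum_{k\geq4}\dim S_k\;t^k=\frac{t^4(1+t^{36})}{(1-t^5)(1-t^6)(1-t^8)(1-t^9)(1-t^{12})}-t^4+\sum_{k\geq4}s_ks_{k-2}\,t^k.
\]
The first form of Miyawaki type occurs in weight $18$, where $\dim S_{18}=2+1$. For $d_\K=-7,-8,-11$ the first form of Yoshida type occurs in weight $13$, where $\dim S_{13}$ equals $3-1$, $2-1$ and $7-1$. These values agree with the known Hilbert series in \cite{IW}, Theorem 3.\\[0.5ex]
c) Table \ref{Tab2} is obtained from Theorem \ref{Main} b) for the next prime discriminants.
\end{exmps}

\begin{table}[ht]
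\caption{$\dim S_k$ for $d_\K=-p$}\label{Tab2}
\begin{center}
\footnotesize
\begin{tabular}{rlrrrrrrrrrr}
\toprule
$p$&types of the $W_\lambda$&$k=4$&5&6&7&8&9&10&11&12&13\\
\midrule
19&$D_5,\ A_5$&1&2&2&3&5&7&10&11&15&18\\
23&$A_4+A_1$&0&1&2&3&5&7&10&13&18&20\\
31&$A_5,\ A_3+A_2$&1&2&3&6&9&12&19&24&32&41\\
43&$D_5,\ A_5,\ A_4+A_1,\ A_4$&3&5&7&11&18&26&37&47&64&82\\
47&$A_4+A_1,\ A_3+A_1$&1&3&6&10&17&25&37&52&73&93\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\end{document}
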